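\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{The mean square of the error term for $k$-free numbers and the gaps between zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_k(x)$ be the error term in the count of $k$-free numbers. For each fixed $k$ and each $0\le\theta<1$, we find a necessary and sufficient condition on the zeros of $\zeta(s)$ for
$\int_1^X M_k(x)^2x^{-1-1/k}dx=\beta_k\log X+O((\log X)^{1-\theta})$.
It involves $\zeta'(\rho)$ and the distance from $\rho$ to the nearest other zero. We also characterize the endpoint $\theta=1$, unconditionally when all $k$ are taken together, and under the Linear Independence Conjecture for a single $k$. Finally, we show that the Riemann Hypothesis, Linear Independence and the Gonek--Hejhal conjecture contradict a large deviation conjecture of Meng, and we find the correct exponent.
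\end{abstract}

\section{Introduction and Results}

For $k\ge2$, let $M_k(x)$ be the number of $k$-free integers up to $x$, minus $x/\zeta(k)$. Put also $M_1(x)=\sum_{n\le x}\mu(n)$. The expected size of $M_k(x)$ is about $x^{\frac1{2k}}$, and we study
$$I_k(X)=\int_1^X\left(\frac{M_k(x)}{x^{\frac1{2k}}}\right)^2\frac{dx}{x}.$$
This integral is related to the moments
$$J_{-l}(T)=\sum_{0<\gamma\le T}\frac1{|\zeta'(\rho)|^{2l}},$$
where $\rho$ is a nontrivial zero of $\zeta(s)$ with ordinate $\gamma$. The conjecture of Gonek \cite{Gonek} and Hejhal \cite{Hej}, in the range supported by random matrix theory \cite{HKO}, is
\begin{equation}\label{G-conj}
J_{-l}(T)\asymp T(\log T)^{(l-1)^2}\qquad(l<\tfrac32).
\end{equation}

The bound $I_1(X)\ll\log X$ is the weak Mertens conjecture. It implies the Riemann Hypothesis (RH), the simplicity of the zeros, and $\sum|\rho\zeta'(\rho)|^{-2}<\infty$ (see \cite{Titch}, \S14.29). Ng \cite{Ng} obtained an asymptotic formula for $I_1(X)$ from RH and $J_{-1}(T)\ll T$. Meng \cite{Meng} proved that, on RH,
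\begin{equation}\label{GH}
J_{-1}(T)\ll_\epsilon T^{1+\epsilon}\quad\text{for all }\epsilon>0
\end{equation}
holds if and only if $I_k(X)\ll_k\log X$ for all $k\ge2$, and that in this case $I_k(X)\sim\beta_k\log X$. General sufficient conditions for the underlying almost periodicity are given in \cite{ANS} and \cite{Ng2}, and Bueno \cite{Bueno} treats character twists under $J_{-1}(T)\ll T^{1+\frac1k-\epsilon}$ or its analogue for $L$-functions. The asymptotic formulas come from Parseval's identity for Besicovitch almost periodic functions, which gives no remainder term, and we know of none in the literature.

In this paper we determine what governs the remainder. Let $u_k(s)=\zeta(s/k)$ for $k\ge2$, and $u_1(s)=1$. When RH holds and the zeros are simple, put
$$a_\gamma=\frac{u_k(\rho)}{\rho\zeta'(\rho)},\qquad \delta_\gamma=\min_{\gamma'\ne\gamma}|\gamma-\gamma'|,$$
$$\beta_k=\sum_\gamma|a_\gamma|^2,\qquad W_k(\delta)=\sum_{\delta_\gamma\le\delta}|a_\gamma|^2,$$
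the sums being over ordinates of both signs. Consider the statement
\begin{equation}\label{rem}
I_k(X)=B_k\log X+O\big((\log X)^{1-\theta}\big)\quad\text{for some constant }B_k.
\end{equation}
Our main theorem has no hypothesis, and it concerns one $k$ at a time.

\begin{thm}\label{thm-main}
Let $k\ge1$ and $0\le\theta<1$. Then (\ref{rem}) holds if and only if RH is true, all zeros are simple, and
\begin{equation}\label{W}
W_k(\delta)\ll\delta^\theta\qquad(\delta>0).
\end{equation}
In this case $\beta_k<\infty$ and $I_k(X)\sim\beta_k\log X$.
\end{thm}

At the endpoint $\theta=1$ a second term appears. We write LI for the conjecture that the positive ordinates are linearly independent over $\mathbb Q$.

\begin{thm}\label{thm-end}
Let $k\ge1$. Suppose that RH is true, all zeros are simple, and
\begin{equation}\label{end}
\sum_\gamma\frac{|a_\gamma|^2}{\delta_\gamma}<\infty.
\end{equation}
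Then there is a uniformly almost periodic function $P_k$ such that
\begin{equation}\label{ap}
I_k(X)=\beta_k\log X+P_k(\log X)+O\big(X^{-\frac1{10k}}\big).
\end{equation}
Conversely, if LI is true and (\ref{rem}) holds with $\theta=1$, then RH, simplicity and (\ref{end}) all hold, and $P_k$ is not constant.
\end{thm}

Thus, on LI, the remainder $O(1)$ is best possible. We have not removed LI from this converse for a single $k$. It is not needed when all $k$ are taken together, and we obtain a scale of equivalences whose case $\theta=0$ contains Meng's theorem.

\begin{thm}\label{thm-all}
Let $0\le\theta\le1$. Then (\ref{rem}) holds for every $k\ge2$ if and only if RH is true, all zeros are simple, and
\begin{equation}\label{Jtheta}
\sum_{0<\gamma\le T}\frac1{|\zeta'(\rho)|^2\,\delta_\gamma^{\theta}}\ll_\epsilon T^{1+\epsilon}\quad\text{for all }\epsilon>0.
\end{equation}
\end{thm}

A small gap forces $\zeta'(\rho)$ to be small. So the hypotheses of \cite{Ng} and \cite{Meng} already give remainder terms, with no assumption on the gaps.

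\begin{coro}\label{cor}
Assume RH.
\begin{enumerate}
\item[1)] If (\ref{GH}) holds, then for all $k\ge2$ and $\epsilon>0$,
$$I_k(X)=\beta_k\log X+O\big((\log X)^{1-\frac2k+\epsilon}\big).$$
\item[2)] If $J_{-l}(T)\ll T^b$ with $0<l\le\frac32$ and $b<\frac{2l}3(1+\frac1k)$, then (\ref{ap}) holds. In particular, (\ref{GH}) implies (\ref{ap}) for $k=1$, and (\ref{G-conj}) implies (\ref{ap}) for every $k$.
\item[3)] If $0\le\theta\le1$ and (\ref{rem}) holds for every $k\ge2$, then, uniformly for $\delta>0$,
$$\#\{0<\gamma\le T:\delta_\gamma\le\delta\}\ll_\epsilon\delta^{2+\theta}T^{1+\epsilon}.$$
\end{enumerate}
\end{coro}

\noindent\textbf{Remark 1.} For $\theta=1$, part 3) is the cubic repulsion of zeros predicted by random matrix theory, up to the factor $T^\epsilon$.

\medskip
On RH and (\ref{GH}), Meng also showed that $e^{-\frac y{2k}}M_k(e^y)$ has a limiting distribution $\nu_k$. His large deviation conjecture says that
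\begin{equation}\label{LD}
-\log\nu_k([V,\infty))\asymp V^{\frac{2k}{k-1}}(\log V)^{-\frac1{2(k-1)}}.
\end{equation}
From RH, LI and (\ref{G-conj}) he deduced the corresponding upper bound for $\nu_k([V,\infty))$, up to $o(1)$ in the exponent of $\log V$ (\cite{Meng}, Theorem 4). The same hypotheses give a smaller tail.

\begin{thm}\label{thm-tail}
Assume RH, LI and (\ref{G-conj}). For each $k\ge2$, as $V\to\infty$,
$$-\log\nu_k([V,\infty))=V^{\frac{2k}{k-1}}(\log V)^{-\frac1{k^2-1}+o(1)}.$$
In particular, (\ref{LD}) is false under these hypotheses.
\end{thm}

\noindent\textbf{Remark 2.} The mean value theorem of Montgomery and Vaughan \cite{MV} has the error term $\sum|a_\gamma|^2/\delta_\gamma$, which may diverge under our assumptions. For arbitrary coefficients one cannot replace $1/\delta_\gamma$ by its minimum with the length of the interval, since the terms in a cluster of frequencies may reinforce one another. Our main step, Lemmas \ref{lem-mv} and \ref{lem-block}, shows that this replacement is valid for the residues $a_\gamma$.

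\section{Main Lemmas and Proofs}

Constants may depend on $k$, $\theta$ and $\epsilon$. Other dependence is indicated. Put
$$\phi(y)=e^{-y/2}M_k(e^{ky}),\qquad\text{so that}\qquad I_k(e^{kY})=k\int_0^Y\phi(y)^2dy.$$
Write $s=\frac12+z$. For large $\Re z$, partial summation gives
\begin{equation}\label{Phi}
\Phi(z):=\int_0^\infty\phi(y)e^{-zy}dy=\frac{u_k(s)}{s\zeta(s)}-\frac{c_k}{s-k}=\frac{G(s)}{\xi(s)}-\frac{c_k}{s-k}.
\end{equation}
Here $c_1=0$, $c_k=1/\zeta(k)$ for $k\ge2$, $\xi$ is Riemann's function, and
$$G(s)=\tfrac12(s-1)\pi^{-s/2}\Gamma(s/2)u_k(s).$$

In the rest of this section we assume RH and the simplicity of the zeros. Then the only poles of $\Phi$ in $\Re z\ge-\frac18$ are the points $i\gamma$, with residues $a_\gamma\ne0$. We use the following standard consequences of RH (\cite{Titch}, Chapters XIII and XIV, and \cite{Ng}, Lemma 3). For $\sigma\ge0$ and $t\ge2$, we have $\zeta(\sigma+it)\ll t^{\max(0,\frac12-\sigma)+\epsilon}$, and $1/\zeta(\sigma+it)\ll_\eta t^\epsilon$ if $|\sigma-\frac12|\ge\eta$. On the critical line, $\zeta'$ and $\zeta''$ are $O(t^\epsilon)$. There are $T_n\in[n,n+1]$ with $1/\zeta(\sigma+iT_n)\ll T_n^\epsilon$ for $-1\le\sigma\le2$. It follows that $T_n$ is at distance $\gg T_n^{-\epsilon}$ from every ordinate.

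With $\kappa=\frac1{4k}$, these bounds give
\begin{equation}\label{Phi-bound}
\Phi(z)\ll(1+|\Im z|)^{-\frac12-\kappa}
\end{equation}
on the segments $|\Re z|\le\frac18$, $\Im z=\pm T_n$. The same holds in the region $\Re z\ge-\frac18$, $|\Re z|\ge\eta$, with a constant depending on $\eta$.

For $L\ge16$, let $T(L)=T_n$ with $n=\lfloor e^L\rfloor-1$, so that $e^L-2\le T(L)\le e^L$. Let $T(0)=0$. Define
$$\phi_L(y)=\sum_{|\gamma|<T(L)}a_\gamma e^{i\gamma y},\qquad\Phi_L(z)=\sum_{|\gamma|<T(L)}\frac{a_\gamma}{z-i\gamma}.$$
The function $\phi_L$ is real, and $\Phi_L$ is its Laplace transform.

\begin{lem}\label{lem-expl}
Let $0<\eta\le\frac18$. Then $\int_0^\infty\phi^2e^{-2\eta y}dy<\infty$, and
$$\int_0^Y(\phi-\phi_L)^2e^{2\eta y}dy\ll_\eta1\qquad(L\ge16,\ 2\eta Y\le\kappa L).$$
In particular, $\int_0^{AL}(\phi-\phi_L)^2dy\ll_A1$ for every $A\ge1$.
\end{lem}

\begin{proof}
By (\ref{Phi-bound}), the Paley--Wiener theorem and the uniqueness of Laplace transforms, $\phi(y)e^{-\eta y}$ lies in $L^2(0,\infty)$ and has Fourier transform $\Phi(\eta+it)$. In the inversion formula, move the part $|t|\le T=T(L)$ of the line $\Re z=\eta$ to $\Re z=-\eta$. We get $\phi-\phi_L=r_1+r_2+r_3$, where the three terms come from the new vertical segment, the rays $|t|>T$, and the horizontal segments. By Plancherel's theorem and (\ref{Phi-bound}),
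$$\int_0^\infty|r_1|^2e^{2\eta y}dy\ll_\eta1,\qquad\int_0^\infty|r_2|^2e^{-2\eta y}dy\ll_\eta T^{-2\kappa}.$$
Also $r_3(y)\ll T^{-\frac12-\kappa}e^{\eta y}$. So the integral in the lemma is $\ll_\eta1+e^{4\eta Y}T^{-2\kappa}\ll1$. For the last assertion take $\eta=\kappa/(2A)$.
\end{proof}

Put $e_\gamma=|\gamma|^{-\frac12-\frac\kappa2}$, so that $\sum e_\gamma^2<\infty$. The first part of the next lemma rests on a comparison of $\zeta'(\rho)$ with $\zeta(\rho+h)$ through the Hadamard product. This was used by Kirila \cite{Kir} and by Bui, Florea and Milinovich \cite{BFM}.

\begin{lem}\label{lem-res}
There is a constant $C$ such that, for every ordinate $\gamma$, all real $h$ with $0<|h|\le\frac1{16}$, and all $L\ge16$,
\begin{align}
|h\Phi(h+i\gamma)|&\le|a_\gamma|\,|\gamma|^{C|h|}\big(1+h^2/\delta_\gamma^2\big)^{-\frac12}+O(|h|e_\gamma),\label{res1}\\
\Phi_L(h+i\gamma)&=\mathbf 1_{|\gamma|<T(L)}\,\Phi(h+i\gamma)+O(e_\gamma).\label{res2}
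\end{align}
\end{lem}

\begin{proof}
From $\xi(\frac12+z)=\xi(\frac12)\prod_{\gamma'>0}(1+z^2/\gamma'^2)$ we get
$$\left|\frac{\xi(\rho+h)}{h\xi'(\rho)}\right|^2=\prod_{\gamma'\ne\gamma}\left(1+\frac{h^2}{(\gamma-\gamma')^2}\right)\ge1+\frac{h^2}{\delta_\gamma^2}.$$
For $k\ge2$, the point $(\rho+h)/k$ has real part in $(0,\frac9{32}]$, so it stays away from the zeros and the pole of $\zeta$. The partial fraction formula for $\zeta'/\zeta$ and Stirling's formula therefore give $(G'/G)(\rho+h)\ll\log|\gamma|$. Hence $|G(\rho+h)|\le|G(\rho)||\gamma|^{C|h|}$. As $a_\gamma=G(\rho)/\xi'(\rho)$, (\ref{res1}) follows from (\ref{Phi}).

Let $z=h+i\gamma$ and $T=T(L)$. Integrating around the rectangle with vertices $\pm\frac18\pm iT$, we have
$$\frac1{2\pi i}\oint\frac{\Phi(w)}{w-z}dw=\mathbf 1_{|\gamma|<T}\Phi(z)-\Phi_L(z).$$
The vertical sides contribute
$$\ll\int_{\mathbb R}\frac{(1+|t|)^{-\frac12-\kappa}}{1+|t-\gamma|}dt\ll|\gamma|^{-\frac12-\kappa}\log|\gamma|\ll e_\gamma.$$
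The horizontal sides contribute $\ll T^{-\frac12-\kappa}/\big|T-|\gamma|\big|$. This is $\ll T^{-\frac12-\kappa+\epsilon}$ if $|\gamma|\le2T$, and $\ll1/|\gamma|$ otherwise. In both cases it is $O(e_\gamma)$.
\end{proof}

The next three lemmas are the main ones, and their proofs occupy the subsections below. The first does not involve $\zeta(s)$.

\begin{lem}\label{lem-mv}
Let $f(y)=\sum_{\lambda\in S}\alpha_\lambda e^{i\lambda y}$ with $S\subset\mathbb R$ finite. Let $Y>0$, and let $0<\delta_\lambda\le|\lambda-\lambda'|$ for all $\lambda'\ne\lambda$ in $S$. Suppose that, for each $\lambda$ with $\delta_\lambda\le1/Y$,
\begin{equation}\label{hyp}
\left|\sum_{\lambda'\in S}\frac{h\,\alpha_{\lambda'}}{h+i(\lambda-\lambda')}\right|\le b_\lambda\qquad(h\in\mathbb R,\ 0<|h|\le1/Y).
\end{equation}
Then, with an absolute implied constant,
$$\int_0^Y|f|^2dy-Y\sum_\lambda|\alpha_\lambda|^2\ll\sum_{\delta_\lambda>1/Y}\frac{|\alpha_\lambda|^2}{\delta_\lambda}+Y\sum_{\delta_\lambda\le1/Y}b_\lambda^2.$$
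\end{lem}

\begin{lem}\label{lem-block}
There is a constant $C_0\ge1$ with the following property. Let $16\le L\le Y$, let $K=0$ or $16\le K\le L$, and let $S=\{\gamma:T(K)<|\gamma|<T(L)\}$. Then
$$\left|\int_0^Y(\phi_L-\phi_K)^2dy-Y\sum_{\gamma\in S}|a_\gamma|^2\right|\le C_0\Big(1+\sum_{\gamma\in S}|a_\gamma|^2\min(Y,\delta_\gamma^{-1})\Big).$$
\end{lem}

When $\beta_k<\infty$, we write
$$E(Y)=\int_0^Y\phi^2dy-\beta_kY,\qquad U(L)=\sum_{|\gamma|>T(L)}|a_\gamma|^2.$$

\begin{lem}\label{lem-E}
Suppose that $\beta_k<\infty$. For $Y\ge L\ge16$,
\begin{gather}
\int_0^Y(\phi-\phi_L)^2dy\ll1+YU(L),\label{tail}\\
E(Y)\ll\sum_\gamma|a_\gamma|^2\min(Y,\delta_\gamma^{-1})=\int_0^YW_k(1/v)\,dv.\label{E-bound}
\end{gather}
\end{lem}

\subsection{Proof of Lemma \ref{lem-mv}}

Let $S_1=\{\lambda:\delta_\lambda>1/Y\}$ and $S_2=S\setminus S_1$, and split $f=f_1+f_2$ accordingly. Put
$$D_1=\sum_{S_1}\frac{|\alpha_\lambda|^2}{\delta_\lambda},\qquad D_2=\sum_{S_2}b_\lambda^2,\qquad N=\sup_{0<h\le1/Y}h\int_{\mathbb R}|f_2|^2e^{-h|y|}dy.$$
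Since $f_2$ is bounded, $N$ is finite. We first estimate the interaction of $f_1$ and $f_2$ in terms of $N$, and then use (\ref{hyp}) to estimate $N$.

Fix $u\in\mathbb R$, and let $Z=Y+|u|$ and
$$R_u(z)=\sum_{\lambda'\in S_2}\frac{\alpha_{\lambda'}e^{i\lambda'u}}{z-i\lambda'}.$$
This equals $\int_0^\infty f_2(u+y)e^{-zy}dy$ for $\Re z>0$, and $-\int_{-\infty}^0f_2(u+y)e^{-zy}dy$ for $\Re z<0$. So for $0<|h|\le1/Z$, Plancherel's theorem gives
\begin{equation}\label{planch}
\int_{\mathbb R}|R_u(h+it)|^2dt\le2\pi\int_{\mathbb R}|f_2(y)|^2e^{-2|h||y-u|}dy\ll\frac N{|h|}.
\end{equation}
The maximal function of an $H^2$ function on a half-plane has $L^2$ norm at most a constant times that of its boundary values (\cite{Gar}, Chapter II, Theorem 3.1). Hence $R^*(t)=\sup_{|h|\ge1/Z}|R_u(h+it)|$ satisfies
\begin{equation}\label{max}
\int_{\mathbb R}R^*(t)^2dt\ll NZ.
\end{equation}

Let $\lambda\in S_1$. Then $R_u$ is holomorphic in $|z-i\lambda|<\delta_\lambda$. As in Newman's Tauberian argument \cite{New}, we insert in Cauchy's formula a factor that vanishes on the imaginary axis:
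$$R_u(i\lambda)=\frac1{2\pi}\int_0^{2\pi}R_u(i\lambda+re^{i\vartheta})(1+e^{2i\vartheta})\,d\vartheta\qquad(0<r<\delta_\lambda).$$
Here $|1+e^{2i\vartheta}|=2|h|/r$ with $h=r\cos\vartheta$. Apply the Cauchy--Schwarz inequality, multiply by $r^3$, and integrate over $0<r<\delta_\lambda/2$. This gives
$$\delta_\lambda^4|R_u(i\lambda)|^2\ll\iint_{|h|,\,|t-\lambda|<\delta_\lambda/2}h^2|R_u(h+it)|^2\,dh\,dt.$$
We split at $|h|=1/Z$ and use $\delta_\lambda^{-1}\le Z$, to obtain
$$\delta_\lambda|R_u(i\lambda)|^2\ll\int_{|t-\lambda|<\delta_\lambda/2}\Big(R^*(t)^2+Z^3\int_{|h|<1/Z}h^2|R_u(h+it)|^2dh\Big)dt.$$
The intervals $|t-\lambda|<\delta_\lambda/2$ are disjoint. By (\ref{planch}) and (\ref{max}), therefore,
$$\sum_{\lambda\in S_1}\delta_\lambda|R_u(i\lambda)|^2\ll NZ.$$
Define $H(u)=\sum_{\lambda\in S_1}\overline{\alpha_\lambda}e^{-i\lambda u}R_u(i\lambda)$. Differentiation and the Cauchy--Schwarz inequality give
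\begin{equation}\label{H}
H'=-\overline{f_1}f_2,\qquad H(u)\ll\sqrt{D_1N(Y+|u|)}.
\end{equation}

Now let $0<h\le1/Y$. By (\ref{hyp}) at $h$ and at $-h$,
$$\left|h\int_{\mathbb R}f\overline{f_2}\,e^{-h|y|}dy\right|=\left|\sum_{\lambda\in S_2}\overline{\alpha_\lambda}\sum_\pm\sum_{\lambda'\in S}\frac{h\,\alpha_{\lambda'}}{h\pm i(\lambda-\lambda')}\right|\le2D_2.$$
We used here that $|\alpha_\lambda|\le b_\lambda$, which is the limit $h\to0$ of (\ref{hyp}). By (\ref{H}) and integration by parts,
$$\left|h\int_{\mathbb R}f_1\overline{f_2}\,e^{-h|y|}dy\right|\le h^2\int_{\mathbb R}|H|e^{-h|y|}dy\ll\sqrt{D_1Nh}\le\sqrt{D_1N/Y}.$$
Subtracting, we find $N\ll D_2+\sqrt{D_1N/Y}$, and so $NY\ll D_1+YD_2$. Consequently
$$\int_0^Y|f_2|^2dy,\qquad Y\sum_{S_2}|\alpha_\lambda|^2,\qquad\int_0^Y\overline{f_1}f_2\,dy=H(0)-H(Y)$$
are all $O(D_1+YD_2)$. Finally, $\int_0^Y|f_1|^2dy=Y\sum_{S_1}|\alpha_\lambda|^2+O(D_1)$ by the Montgomery--Vaughan theorem (\cite{MV}, Corollary 2). \qed

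\subsection{Proof of Lemma \ref{lem-block}}

Let $\gamma\in S$ and $0<|h|\le1/Y$. Then $|h|\log|\gamma|\le1$, and Lemma \ref{lem-res} gives
$$h(\Phi_L-\Phi_K)(h+i\gamma)=h\Phi(h+i\gamma)+O(|h|e_\gamma)\ll|a_\gamma|+e_\gamma/Y.$$
So Lemma \ref{lem-mv} applies to $f=\phi_L-\phi_K$ with $b_\gamma\ll|a_\gamma|+e_\gamma/Y$. Since $\sum e_\gamma^2<\infty$, the result follows. \qed

\subsection{Proof of Lemma \ref{lem-E}}

For (\ref{tail}), write $\phi-\phi_L=(\phi-\phi_Y)+(\phi_Y-\phi_L)$ and use Lemmas \ref{lem-expl} and \ref{lem-block}.

Next we show that the high zeros are controlled by those with close neighbours:
\begin{equation}\label{U}
U(Y)\ll W_k(1/Y)+1/Y.
\end{equation}
Let $A=2C_0$ and $K\ge16$. Let $m$ be the sum of $|a_\gamma|^2$ over $T(K)<|\gamma|<T(2K)$, and let $m'$ be the part of this sum with $\delta_\gamma\le1/K$. By Lemma \ref{lem-expl}, $\int_0^{AK}(\phi_{2K}-\phi_K)^2dy\ll1$. Hence Lemma \ref{lem-block} gives
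$$AKm\le C_0(Km+AKm')+O(1),$$
that is, $m\ll m'+1/K$. Summing over $K=2^jY$ with $j\ge0$, we get (\ref{U}).

Put $r=\phi-\phi_Y$. By Lemma \ref{lem-expl} with $\eta=\kappa/2$ and the Cauchy--Schwarz inequality,
$$\int_0^Y|\phi^2-\phi_Y^2|\,dy\le\int_0^Y\big(2|\phi|e^{-\eta y}\cdot|r|e^{\eta y}+r^2\big)dy\ll1.$$
Lemma \ref{lem-block} with $K=0$ and $L=Y$ now yields
$$E(Y)\ll1+YU(Y)+\sum_\gamma|a_\gamma|^2\min(Y,\delta_\gamma^{-1}).$$
The last sum is $\gg1$ and is at least $YW_k(1/Y)$. So (\ref{E-bound}) follows from (\ref{U}). \qed

\section{Proofs of Theorems}

\subsection{Proof of Theorem \ref{thm-main}: (\ref{W}) implies (\ref{rem})}

The gaps $\delta_\gamma$ are bounded, so (\ref{W}) gives $\beta_k<\infty$. By (\ref{E-bound}),
$$E(Y)\ll\int_0^Yv^{-\theta}dv\ll Y^{1-\theta}.$$
Also $W_k(\delta)\to0$ as $\delta\to0$, so $E(Y)=o(Y)$ even when $\theta=0$. \qed

\subsection{Proof of Theorem \ref{thm-main}: (\ref{rem}) implies (\ref{W})}

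For $0<h\le1$, let $\langle f,g\rangle_h=h\int_0^\infty f\overline g\,e^{-hy}dy$, with norm $\|\cdot\|_h$. Note that
\begin{equation}\label{abel}
\|f\|_h^2=h^2\int_0^\infty\Big(\int_0^Y|f|^2dy\Big)e^{-hY}dY.
\end{equation}

We begin with a form of the classical argument (\cite{Titch}, \S14.29, and \cite{Meng}, \S3.2). By (\ref{rem}) and (\ref{abel}), $\|\phi\|_h\ll1$. Hence $\Phi$ is holomorphic in $\Re z>0$, and
\begin{equation}\label{pole}
|h\Phi(h+it)|=|\langle\phi,e^{ity}\rangle_h|\ll1.
\end{equation}
Suppose that RH is false, and among the zeros with $\Re\rho>\frac12$ choose one of least positive ordinate. Since $\Phi$ has no pole at $\rho-\frac12$, we must have $k\ge2$ and $\zeta(\rho/k)=0$. But then $1-\overline\rho/k$ is a zero to the right of the critical line with a smaller positive ordinate. So RH holds. Now $u_k(\rho)\ne0$ for every $\rho$, and (\ref{pole}) shows that the zeros are simple. As $h\to0$ we have $\langle\phi,e^{i\gamma y}\rangle_h\to a_\gamma$, and so
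$$0\le\|\phi-\phi_L\|_h^2=\|\phi\|_h^2-\sum_{|\gamma|<T(L)}|a_\gamma|^2+o(1).$$
Thus $\beta_k<\infty$. This settles the case $\theta=0$.

Let $0<\theta<1$. The previous subsection shows that $B_k=\beta_k$, so (\ref{abel}) gives
\begin{equation}\label{norm}
\|\phi\|_h^2=\beta_k+O(h^\theta).
\end{equation}
We shall see that small gaps make $\|\phi\|_h^2$ fall short of $\beta_k$. Fix a small $\omega\in(0,1)$, to be chosen below. For $L\ge16$, put $h=\omega/L$, $\psi=\phi-\phi_L$, and
$$Q(L)=\sum_\gamma|a_\gamma|^2\min(L,\log|\gamma|),\qquad W^*(L)=\sum_{|\gamma|<T(L),\ \delta_\gamma\le h}|a_\gamma|^2.$$
All three functions $\phi,\phi_L,\psi$ are real, so
\begin{equation}\label{split}
\|\phi\|_h^2=\langle\phi,\phi_L\rangle_h+\langle\psi,\phi_L\rangle_h+\|\psi\|_h^2.
\end{equation}

For $|\gamma|<T(L)$ we have $h\log|\gamma|\le1$. Hence $|\gamma|^{Ch}\le1+C_1h\log|\gamma|$, with $C_1$ independent of $\omega$. Also $(1+h^2/\delta_\gamma^2)^{-1/2}\le\frac34$ when $\delta_\gamma\le h$. Since $\sum|a_\gamma|e_\gamma<\infty$, (\ref{res1}) gives
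$$\langle\phi,\phi_L\rangle_h=\sum_{|\gamma|<T(L)}\overline{a_\gamma}\,h\Phi(h+i\gamma)\le\beta_k-U(L)-\tfrac14W^*(L)+C_1hQ(L)+O(h).$$
By (\ref{res2}),
$$\langle\psi,\phi_L\rangle_h=\sum_{|\gamma|<T(L)}\overline{a_\gamma}\,h(\Phi-\Phi_L)(h+i\gamma)\ll h.$$
For $\|\psi\|_h^2$ we use (\ref{abel}). We apply Lemma \ref{lem-expl} for $Y\le\omega^{-2}L=1/(\omega h)$, and (\ref{tail}) for larger $Y$. With $C_2$ independent of $\omega$, we get
$$\|\psi\|_h^2\le O_\omega(h)+C_2U(L)\int_{1/\omega}^\infty ve^{-v}dv.$$
Choose $\omega$ so small that the last term is at most $\frac12U(L)$, and also $\alpha:=2C_1\omega<1-\theta$. Inserting these estimates in (\ref{split}) and comparing with (\ref{norm}), we obtain
\begin{equation}\label{key}
U(L)+\tfrac12W^*(L)\le\alpha\frac{Q(L)}L+O(L^{-\theta}).
\end{equation}

The function $Q$ is continuous and piecewise linear, with
$$Q'(L)=\sum_{|\gamma|>e^L}|a_\gamma|^2\le U(L)$$
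away from its corners. So (\ref{key}) gives $(L^{-\alpha}Q(L))'\le O(L^{-\theta-\alpha})$. As $\theta+\alpha<1$, integration yields $Q(L)\ll L^{1-\theta}$. Returning to (\ref{key}), we conclude that
$$W_k(\omega/L)\le U(L)+W^*(L)\ll L^{-\theta}.$$
This is (\ref{W}) for $\delta\le\omega/16$. For larger $\delta$ it follows from $\beta_k<\infty$. \qed

\subsection{Proof of Theorem \ref{thm-end}: (\ref{end}) implies (\ref{ap})}

Consider the trigonometric polynomials
$$P^{(L)}(Y)=\int_0^Y\phi_L^2dy-Y\sum_{|\gamma|<T(L)}|a_\gamma|^2=\sum_{\substack{|\gamma|,|\gamma'|<T(L)\\ \gamma\ne\gamma'}}a_\gamma\overline{a_{\gamma'}}\,\frac{e^{i(\gamma-\gamma')Y}-1}{i(\gamma-\gamma')}.$$
The weighted Hilbert inequality (\cite{MV}, Theorem 2) says that the Hermitian form $\sum_{\gamma\ne\gamma'}x_\gamma\overline{x_{\gamma'}}/(i(\gamma-\gamma'))$ is bounded for the norm $(\sum|x_\gamma|^2/\delta_\gamma)^{1/2}$. By (\ref{end}), the truncations of the vector $(a_\gamma e^{i\gamma Y})_\gamma$ converge in this norm, uniformly in $Y$. So $P^{(L)}$ converges uniformly on $\mathbb R$ to a uniformly almost periodic function $P$.

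Let $0<Y<Z$, let $L$ be large in terms of $Z$, and put $r=\phi-\phi_L$. Lemma \ref{lem-expl} gives $\int_0^Zr^2e^{y/4}dy\ll1$ and $\int_0^\infty\phi^2e^{-y/20}dy<\infty$. Hence
$$\int_Y^Z|\phi^2-\phi_L^2|\,dy\le\int_Y^Z(2|\phi r|+r^2)\,dy\ll e^{-Y/10}.$$
Letting $L\to\infty$, we get $(E-P)(Z)-(E-P)(Y)\ll e^{-Y/10}$. So $E(Y)=P(Y)+c+O(e^{-Y/10})$ for a constant $c$. Taking $Y=\frac1k\log X$ proves (\ref{ap}). The converse is proved in Section \ref{sec-LI}. \qed

\subsection{Proofs of Theorem \ref{thm-all} and Corollary \ref{cor}}

By Theorem \ref{thm-main}, each of the hypotheses in question implies RH and simplicity. The functional equation and the bounds recalled in Section 2 give
\begin{equation}\label{size}
|a_\gamma|^2=|\gamma|^{-1-\frac1k+o(1)}|\zeta'(\rho)|^{-2}.
\end{equation}
If $\rho'$ is a zero nearest to $\rho$, then $0=\zeta(\rho')=\zeta'(\rho)(\rho'-\rho)+O(\delta_\gamma^2|\gamma|^\epsilon)$. Thus
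\begin{equation}\label{gap}
\delta_\gamma^{-1}\ll|\gamma|^\epsilon|\zeta'(\rho)|^{-1}.
\end{equation}
Moreover, for $0\le\theta\le1$, (\ref{E-bound}) shows that
\begin{equation}\label{suff}
\sum_\gamma|a_\gamma|^2\delta_\gamma^{-\theta}<\infty\quad\Longrightarrow\quad E(Y)\ll Y^{1-\theta}.
\end{equation}

If (\ref{Jtheta}) holds, then the series in (\ref{suff}) converges for every $k$ by (\ref{size}), and (\ref{rem}) follows. Conversely, suppose that (\ref{rem}) holds for every $k\ge2$. Take $0<\theta'<\theta$, or $\theta'=0$ if $\theta=0$. Theorem \ref{thm-main}, applied with the exponent $\frac12(\theta+\theta')$, gives $\sum|a_\gamma|^2\delta_\gamma^{-\theta'}<\infty$. Since $a_\gamma\ll1$, (\ref{size}) and (\ref{gap}) give $\delta_\gamma^{-1}\ll\gamma^2$. So the sum in (\ref{Jtheta}) is $\ll_{k,\theta'}T^{1+\frac1k+2(\theta-\theta')+\epsilon}$. Taking $k$ large and $\theta'$ close to $\theta$ proves Theorem \ref{thm-all}.

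Under (\ref{GH}), we have $\delta_\gamma^{-1}\ll|\gamma|^{\frac12+\epsilon}$ by (\ref{gap}), and $\sum_{T<|\gamma|\le2T}|a_\gamma|^2\ll T^{-\frac1k+\epsilon}$ by (\ref{size}). So the series in (\ref{suff}) converges for all $\theta<\frac2k$, which proves 1). For 2), (\ref{size}) and (\ref{gap}) give
$$\sum_{T<|\gamma|\le2T}\frac{|a_\gamma|^2}{\delta_\gamma}\ll T^{-1-\frac1k+\epsilon}J_{-3/2}(2T)\le T^{-1-\frac1k+\epsilon}J_{-l}(2T)^{\frac3{2l}},$$
and (\ref{end}) follows. For 3), (\ref{Jtheta}) and (\ref{gap}) give $\sum_{0<\gamma\le T}\delta_\gamma^{-2-\theta}\ll T^{1+\epsilon}$. \qed

\section{Applications of LI}\label{sec-LI}

Here we prove the converse in Theorem \ref{thm-end}. Assume LI, and (\ref{rem}) with $\theta=1$. By Theorem \ref{thm-main}, RH holds, the zeros are simple, $\beta_k<\infty$, and $E$ is bounded. Let $\gamma_1<\gamma_2<\cdots$ be the positive ordinates, and put $d_n=\gamma_{n+1}-\gamma_n$ and $A_n=|a_{\gamma_n}|$.

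\subsection{Products of neighbouring coefficients}

Write $\mathcal M(f)=\lim_{Y\to\infty}\frac1Y\int_0^Yf\,dy$. By (\ref{tail}), for every real $\lambda$,
$$c(\lambda):=\mathcal M(\phi^2e^{-i\lambda y})=\sum_{\gamma+\gamma'=\lambda}a_\gamma a_{\gamma'}.$$
Since $E$ is bounded, integration by parts gives $\mathcal M(Ee^{-i\lambda y})=c(\lambda)/(i\lambda)$ for $\lambda\ne0$. By LI, $|c(d_n)|=2A_nA_{n+1}\ne0$. So $E(Y)$ has no limit, and a function $P_k$ satisfying (\ref{ap}) cannot be constant.

We now use Sidon's classical argument with Riesz products. Let $\mathcal N$ be a finite set of indices of the same parity, and let
$$\Pi(y)=\prod_{n\in\mathcal N}\big(1+\cos(d_ny+\vartheta_n)\big)\ge0.$$
By LI, $\mathcal M(\Pi)=1$. A frequency $\lambda$ arising from two or more of the cosines involves at least four distinct positive ordinates, so $c(\lambda)=0$. For a suitable choice of the phases $\vartheta_n$, therefore,
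$$\sum_{n\in\mathcal N}\frac{2A_nA_{n+1}}{d_n}=\mathcal M\big(E\cdot(\Pi-1)\big)\le2\sup|E|.$$
Hence $\sum_nA_nA_{n+1}/d_n<\infty$. To deduce (\ref{end}), it suffices to show that for large $n$,
\begin{equation}\label{nb}
\frac{A_n}{\delta_{\gamma_n}}\le4\left(\frac{A_{n-1}}{d_{n-1}}+\frac{A_{n+1}}{d_n}\right).
\end{equation}

\subsection{Proof of (\ref{nb})}

On $[\gamma_{n-1},\gamma_{n+1}]$ consider the positive function
$$q(t)=\left|\frac{G(\frac12+it)}{\xi(\frac12+it)}(t-\gamma_{n-1})(t-\gamma_n)(t-\gamma_{n+1})\right|.$$
By the Hadamard product,
$$(\log q)''(t)=\sum_{\gamma\ne\gamma_{n-1},\gamma_n,\gamma_{n+1}}\frac1{(t-\gamma)^2}-\Re\Big(\frac{G'}G\Big)'(\tfrac12+it).$$
The sum is $\gg\log t$ by the Riemann--von Mangoldt formula. On RH, $(\zeta'/\zeta)(\sigma+it)\ll(\log t)^{2-2\sigma}$ uniformly for $\sigma$ in compact subsets of $(\frac12,1)$ (\cite{Titch}, Theorem 14.5). For $k\ge2$, we apply the functional equation and then Cauchy's estimate on a disc of radius $\frac1{6k}$ about $1-(\frac12+it)/k$. Together with Stirling's formula, which suffices when $k=1$, this gives $(G'/G)'(\frac12+it)\ll(\log t)^{2/3}$. So $\log q$ is convex when $n$ is large.

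Let $v=\delta_{\gamma_n}$ and $u\ge v$ be the distances from $\gamma_n$ to its two neighbours. Let $A'$ and $A''$ be the moduli of the coefficients at these neighbours, in that order. The values of $q$ at $\gamma_n$ and at the two neighbours are
$$q_0=A_nuv,\qquad q_1=A'v(u+v),\qquad q_2=A''u(u+v),$$
and convexity gives $q_0^{u+v}\le q_1^uq_2^v$. If $q_1\ge q_0/2$, then $A'\ge A_n/4$. Otherwise $q_2\ge2^rq_0$ with $r=u/v\ge1$, and
$$\frac{A''}u\ge\frac{2^r}{r(r+1)}\cdot\frac{A_n}v\ge\frac{A_n}{4v}.$$
In either case (\ref{nb}) holds. This completes the proof of Theorem \ref{thm-end}. \qed

\section{The large deviation conjecture}

We prove Theorem \ref{thm-tail}, using two results of \cite{Meng} that hold under its hypotheses. First (Theorem 3 and Section 4 there), $\nu_k$ is the law of
$$\mathbf X=\sum_{\gamma>0}r_\gamma\sin(2\pi\vartheta_\gamma),\qquad r_\gamma=2|a_\gamma|,$$
where the $\vartheta_\gamma$ are independent and uniform on $[0,1]$. Second (Theorem 5 there), $\sum_{0<\gamma\le T}|\zeta(1-\rho/k)|^m\ll_mT\log T$ for all even integers $m$ of either sign, and hence for all real $m$. The probabilistic estimates below are of the kind introduced by Montgomery \cite{Mont}. The gain over \cite{Meng} comes from using the moments of $r_\gamma$ of order close to
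$$p=\frac{2k}{k+1}\in(1,2)$$
in place of those of orders $1$ and $2$.

By the functional equation, $r_\gamma\asymp\gamma^{-1/p}w_\gamma$, where $w_\gamma=|\zeta(1-\rho/k)/\zeta'(\rho)|$. Let $\Sigma_\sigma(T)=\sum_{0<\gamma\le T}w_\gamma^\sigma$ with $1<\sigma<2$ fixed. For $m$ large and $\frac1m+\frac1{m'}=1$, H\"older's inequality gives
$$\Sigma_\sigma(T)\ll_mJ_{-\sigma m'/2}(T)^{\frac1{m'}}(T\log T)^{\frac1m},\qquad J_{-\sigma/(2m')}(T)\ll_m\Sigma_\sigma(T)^{\frac1{m'}}(T\log T)^{\frac1m}.$$
Since $m$ may be arbitrarily large, (\ref{G-conj}) yields
\begin{equation}\label{mom}
\Sigma_\sigma(T)=T(\log T)^{(\frac\sigma2-1)^2+o(1)}.
\end{equation}
Put $\tau=\frac p2-1=-\frac1{k+1}$. We note that, for fixed $b$ and large $\lambda$,
\begin{equation}\label{leg}
V\asymp\lambda^{p-1}(\log\lambda)^b\quad\Longrightarrow\quad\lambda V\asymp V^{\frac{2k}{k-1}}(\log V)^{-b\frac{k+1}{k-1}},
\end{equation}
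and that $\tau^2\frac{k+1}{k-1}=\frac1{k^2-1}$.

\subsection{The upper bound}

For $v\ge0$ and $1\le\sigma\le2$, we have $\log\mathbf E\,e^{v\sin2\pi\vartheta}\le\min(v,v^2)\le v^\sigma$. Let $T=\lambda^p$, and let $\eta>0$ be small and fixed. By (\ref{mom}) and partial summation,
$$\log\mathbf E\,e^{\lambda\mathbf X}\le\sum_{0<\gamma\le T}(\lambda r_\gamma)^{p-\eta}+\sum_{\gamma>T}(\lambda r_\gamma)^{p+\eta}\ll_\eta T(\log T)^{\tau^2+\eta}.$$
So for each fixed $b>\tau^2$ and all large $\lambda$, we have $\log\mathbf E\,e^{\lambda\mathbf X}\le\lambda^p(\log\lambda)^b$. Given a large $V$, choose $\lambda$ with $V=2\lambda^{p-1}(\log\lambda)^b$. Markov's inequality gives $\mathbf P(\mathbf X\ge V)\le e^{-\lambda V/2}$. Now use (\ref{leg}) and let $b$ decrease to $\tau^2$.

\subsection{The lower bound}

Write $\ell=\log T$. By (\ref{mom}), the terms of $\Sigma_p(T)$ with $w_\gamma\notin[\ell^{\tau-\eta},\ell^{\tau+\eta}]$ contribute at most
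$$\ell^{-\eta(\tau+\eta)}\Sigma_{p+\eta}(T)+\ell^{\eta(\tau-\eta)}\Sigma_{p-\eta}(T)=T\ell^{\tau^2-\frac34\eta^2+o(1)}=o(\Sigma_p(T)).$$
Hence at least $T\ell^{\tau^2-p(\tau+\eta)+o(1)}$ ordinates in $(0,T]$ have $w_\gamma\ge\ell^{\tau-\eta}$. Put $\lambda=T^{1/p}\ell^{\eta-\tau}$. These ordinates satisfy $r_\gamma\ge c_0/\lambda$ for a constant $c_0>0$, and their number is at least $\lambda^p\ell^{\tau^2-2p\eta+o(1)}$.

So for each fixed $b<\tau^2$ and all large $\lambda$, we can select $n=\lceil\lambda^p(\log\lambda)^b\rceil$ ordinates with $r_\gamma\ge c_0/\lambda$. With probability $3^{-n}$, all of them have $\sin(2\pi\vartheta_\gamma)\ge\frac12$. The rest of $\mathbf X$ is symmetric and independent of them. Therefore, with $V=\frac12c_0\lambda^{p-1}(\log\lambda)^b$,
$$\mathbf P(\mathbf X\ge V)\ge\tfrac12\,3^{-n}=e^{-O(\lambda V)}.$$
Using (\ref{leg}) and letting $b$ increase to $\tau^2$, we obtain the formula in Theorem \ref{thm-tail}. Since $\frac1{k^2-1}<\frac1{2(k-1)}$ for $k\ge2$, it contradicts (\ref{LD}). \qed

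\end{document}
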